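\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\qed\par\bigskip}
\newenvironment{proofof}[1]{\par\noindent{\bf Proof (of #1).}}{\qed\par\bigskip}

\begin{document}

\title{Sharp bounds for the orders of finite simple left braces\thanks{{\em 2020 MSC:} 16T25, 20D10, 20E22.
\newline {\em Keywords:} Yang--Baxter equation, simple brace, asymmetric product, $A$-group.}}
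\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ced\'o, Jespers and Okni\'nski proved that, for $n>1$ distinct primes, $p_1^{m_1}\cdots p_n^{m_n}$ is the order of a simple left brace once the exponents are large. Their bounds are quadratic in the multiplicative orders of the primes modulo one another. We obtain linear bounds. For two primes $p,q$, neither congruent to $1$ modulo the other, these bounds are sharp, and we decide whether a simple left brace of order $p^aq^b$ exists for all but at most $p+q-2$ explicit pairs $(a,b)$. No pair is left out when both multiplicative orders are even. For arbitrary $p,q$ we decide all but finitely many pairs. Within the original class, where the multiplicative group is metabelian with abelian Sylow subgroups, we find the optimal bound for each single exponent.
\end{abstract}

\section{Introduction}

Left braces are the algebraic structures that govern the involutive non-degenerate set-theoretic solutions of the Yang--Baxter equation. They are due to Rump \cite{Rump}. A left brace is an abelian group $(B,+)$ with a second group operation satisfying $u(v+w)+u=uv+uw$. Since all finite solutions can be built from finite left braces \cite{BCJ}, one would like to know the finite simple left braces and, to begin with, their orders.

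A simple left brace of prime power order has prime order \cite{Rump}. The first examples of composite order were found by Bachiller \cite{B}, and more followed in \cite{BCJO,BCJO2}. Problem~5.2 of \cite{BCJO} asks for which $p,q,a,b$ there is a simple left brace of order $p^aq^b$. Throughout, $p$ and $q$ are distinct primes, $a,b\geq 1$, and
$$k=\text{the order of $p$ modulo $q$},\qquad h=\text{the order of $q$ modulo $p$}.$$
Put $\nu(j)=1$ for even $j$ and $\nu(j)=2$ for odd $j$, and abbreviate $\nu=\nu(k)$, $\mu=\nu(h)$. Smoktunowicz \cite{Sm} showed that $a\geq k$ and $b\geq h$ are necessary. These conditions are not sufficient \cite[Remark~5.3]{BCJO}.

The main existence result is that of Ced\'o, Jespers and Okni\'nski \cite[Theorems~1.1 and~4.6]{CJO}. Let $p_z$, $z\in\Z/(n)$, be $n>1$ distinct primes, let $k_z$ be the order of $p_z$ modulo $p_{z-1}$, and let $d_z=\nu(k_z)k_z$. They construct a simple left brace of order $\prod p_z^{m_z}$ whenever $m_z\geq\max\{d_z,d_{z-1}\}(d_z+1)$ for all $z$ (the bound is $2d_{z-1}$ if $p_{z-1}=2$). Its multiplicative group is a metabelian $A$-group, where an $A$-group is a group with abelian Sylow subgroups. Further families appear in \cite{CJO2,CO,D}, but as far as we know these bounds have not been improved. Our first result lowers every one of them.

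\begin{theorem}\label{linear}
With this notation, let
$$l_z=\begin{cases}2&\text{if }p_{z-1}=2,\\
2(\nu(k_z)+1)k_z+1&\text{if }p_z=2\text{ and }p_{z-1}>3,\\
(\nu(k_z)+1)k_z+1&\text{otherwise.}\end{cases}$$
If $m_z\geq l_z$ for all $z$, then there is a simple left brace of order $\prod p_z^{m_z}$ whose multiplicative group has Sylow subgroups of class at most $2$. This group can be taken metabelian if $m_z>l_z$ whenever $k_z$ is odd.
\end{theorem}

For two odd primes this leaves, up to symmetry, the range $a\leq(\nu+1)k$.

\begin{theorem}\label{exact}
Suppose that $p\nmid q-1$, $q\nmid p-1$ and $a\leq(\nu+1)k$. If there is a simple left brace of order $p^aq^b$, then one of the following holds.
\begin{itemize}
\item[(a)] $a\in\{k,2k\}$, and either $b=\mu qh+1$ or $b>(\mu+1)qh$.
\item[(b)] $a=\nu k+r\neq 2k$ with $1\leq r\leq k$, and either $b=\mu ch+1$ or $b>(\mu c+1)h$, where
$$c=\begin{cases}r&\text{if }r\leq\nu k/2,\\ k/2+(r-k/2)p^{k/2}&\text{otherwise.}\end{cases}$$
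\end{itemize}
Conversely, such a brace exists in both cases, except possibly when $a\in\{k,2k\}$, $h$ is odd, $b$ is even and $4qh-q+1<b\leq 4qh$.
\end{theorem}

In particular, the pair $a=(\nu+1)k$, $b=(\mu+1)h+1$ does not occur. So, for such primes, neither of the two bounds in Theorem~\ref{linear} can be lowered, whatever the multiplicative group. The two theorems solve Problem~5.2 of \cite{BCJO} completely when $k$ and $h$ are even. For the other primes covered by Theorem~\ref{exact} they leave at most $p+q-2$ pairs $(a,b)$, which we have not been able to decide. With no assumption on the primes we prove the following. Let $\cN(j)=\{j\}\cup\{m\mid m\geq\nu(j)j\}$.

\begin{theorem}\label{cofinite}
For any distinct primes $p,q$, the pairs $(a,b)$ for which there is a simple left brace of order $p^aq^b$ form a subset of $\cN(k)\times\cN(h)$ with finite complement.
\end{theorem}

Theorem~\ref{linear} is false for metabelian $A$-groups (Remark~\ref{needed}). In that class we determine all possible values of one exponent. This gives the theorem of \cite{CJO} with the optimal bound at any one chosen prime. Let
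$$\cE(p,q)=\begin{cases}\{m\mid m\geq2\}&\text{if }q=2,\\
\{m\mid k<m\leq 3k/2\text{ or }m>2k\}&\text{if $k$ is even},\\
\{m\mid m>2k,\ m\neq 3k+1\}&\text{if $k$ and $q$ are odd}.\end{cases}$$

\begin{theorem}\label{Agroup}
Let $p_1,\dots,p_n$ be $n>1$ distinct primes. If a simple left brace of order $\prod p_i^{m_i}$ has a non-abelian metabelian $A$-group as multiplicative group and $m_1\geq1$, then $m_1\in\bigcup_{i>1}\cE(p_1,p_i)$. Conversely, there is an integer $l$, depending only on the primes, such that a brace of this kind exists for every $m_1$ in this union and all $m_2,\dots,m_n\geq l$.
\end{theorem}

Hence, for odd $p,q$, the order $p^{\nu k+1}q^{\mu h+1}$ obtained in \cite{CJO} is minimal in this class. This answers a question in \cite[Remark~4.7]{CJO}.

Section~\ref{blocks} reduces the construction of simple left braces to that of certain braces of prime power order. These are built in Section~\ref{construction}, where Theorem~\ref{linear} is proved. Section~\ref{bounds} contains the necessary conditions in Theorems~\ref{exact} and~\ref{cofinite}, and Section~\ref{small} the matching examples. Section~\ref{abelian} deals with $A$-groups.

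\section{Simple left braces from braces of prime power order}\label{blocks}

All braces and modules are finite. We use the following standard facts \cite{Rump,BCJO}. The group $G=(B,\cdot)$ acts on $(B,+)$ by $\lambda_u(v)=uv-u$. Put $u*v=\lambda_u(v)-v$, and let $X*Y$ be the additive span of the $x*y$ with $x\in X$, $y\in Y$. Left ideals are the $G$-submodules of $(B,+)$, and they are subgroups of $G$. A left ideal $I$ is an ideal if and only if $I*B\subseteq I$. Both $\ker\lambda$ and $B*B$ are ideals. Hence, if $B$ is simple of composite order, then
\begin{equation}\label{simple}
\text{$\lambda$ is injective, and $G$ acts trivially on no nonzero quotient of $(B,+)$.}
\end{equation}
A nilpotent ring $(R,+,*)$ is a left brace with $uv=u+v+u*v$. A left brace with abelian multiplicative group comes in this way from a commutative nilpotent ring.

Let $P$ be the Sylow $p$-subgroup of $(B,+)$, and let $g_P$ be the $P$-component of $g\in B$. Then
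\begin{equation}\label{affine}
g\bullet u=g_P+\lambda_g(u)
\end{equation}
is an action of $G$ on $P$ by affine maps. The subgroup $P$ acts regularly, and the stabilizer of $0$ is the Hall $p'$-subgroup of $(B,+)$. So the kernel is $O_{p'}(G)$, which therefore acts trivially on the module $P$.

For a module $M$ over a group $H$, we write $[M,H]$ for the additive span of the elements $g(u)-u$. Every nontrivial irreducible $\F_p$-module of a $q$-group has dimension divisible by $k$, and it is not self-dual if $k$ and $q$ are odd. To see this, consider the eigenvalues of a central element of order $q$ in the image of the group.

Let $K=\F_{p^k}$, let $\zeta\in K$ have order $q$, and let $V$ be $K$ regarded as an $\F_p\langle\zeta\rangle$-module. By $\Tr$ we always mean the trace down to the prime field. If $k$ is even and $\bar x=x^{p^{k/2}}$, then $\bar\zeta=\zeta^{-1}$. The invariant bilinear forms on $V$ are then the forms $\Tr(cx\bar y)$ with $c\in K$, and the symmetric ones are those with $c=\bar c$. Thus, for odd $q$, the space of invariant symmetric forms on $V^i\oplus(V^*)^j$ has dimension
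\begin{equation}\label{forms}
(i+j)^2k/2\quad\text{if $k$ is even},\qquad ijk\quad\text{if $k$ is odd}.
\end{equation}
It contains a non-singular form if $k$ is even or $i=j$.

Let $\Lambda$ be a finite group with a normal $p'$-subgroup $H$. Consider a left brace $A$ of $p$-power order, an action of $\Lambda$ on $A$ by brace automorphisms, and a $\Lambda$-invariant epimorphism $\chi\colon(A,\cdot)\to C$ onto a nontrivial elementary abelian group. We call $A$ a {\em $(\Lambda,H)$-block} if every additive subgroup $I$ with $(\ker\chi)*I\subseteq I$ satisfies:
\begin{itemize}
\item[(B1)] if $I\subseteq\ker\chi$ and $I*A\subseteq I$, then $I=0$;
\item[(B2)] if $[A,H]\subseteq I$, then $I=A$.
\end{itemize}
The {\em rank} of the block is the rank of $C$. The block is {\em faithful} if $H$ acts faithfully. If $\Lambda=H$, we speak of an $H$-block.

Blocks will be combined as follows. Suppose that $\Lambda$ acts by automorphisms on a left brace $A$, and that $\theta\colon A\to\Lambda$ satisfies $\theta(u\cdot\theta(u)(v))=\theta(u)\theta(v)$. Then the graph of $\theta$ is a subgroup of $(A,\cdot)\rtimes\Lambda$. Hence $u\circ v=u\cdot\theta(u)(v)$ defines a left brace $A^\theta$ on $(A,+)$, with lambda maps $\lambda_u\theta(u)$. The braces obtained below in this way are matched products in the sense of \cite{B,BCJO}. The cyclic arrangement of the primes is taken from \cite{BCJO,CJO}, and a twist by an invariant character also underlies \cite{D}.

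\begin{proposition}\label{cycle}
For $z\in\Z/(n)$, let $C_z$ be a nontrivial elementary abelian $p_z$-group, and let $A_z$ be a faithful $C_{z-1}$-block with epimorphism $\chi_z\colon A_z\to C_z$. If some $A_z$ has rank one, then there is a simple left brace whose Sylow subbraces are the $A_z$.
\end{proposition}

\begin{proof}
Let $\Lambda=\prod C_z$ act on $A=\prod A_z$, acting on $A_z$ through $C_{z-1}$. The map $\theta=\prod\chi_z$ is a $\Lambda$-invariant homomorphism, so $A^\theta$ is defined. Let $I=\prod I_z$ be a nonzero ideal of $A^\theta$. Each $I_z$ is an ideal of $A_z$, and $[A_{z+1},\chi_z(I_z)]\subseteq I_{z+1}$. By (B1) and faithfulness, $I_z\neq0$ implies $I_{z+1}\neq0$. So all $I_z$ are nonzero, and $\chi_z(I_z)=C_z$ for a block of rank one. Now (B2) gives $I_{z+1}=A_{z+1}$, then $I_{z+2}=A_{z+2}$, and so on.
\end{proof}

\begin{proposition}\label{pair}
Let $P$ be a left brace of $p$-power order with an automorphism $\tau$ of order $q$, such that $[P,\langle\tau\rangle]$ generates $P$ as a left ideal. Let $\Lambda=(P,\cdot)\rtimes\langle\tau\rangle$, and let $Q$ be a $(\Lambda,P)$-block of $q$-power order and rank one. If every nonzero left ideal of $P$ acts nontrivially on $Q$, then there is a simple left brace of order $|P||Q|$.
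\end{proposition}

\begin{proof}
Let $\Lambda$ act on $P$ through $\langle\tau\rangle$. On $A=P\times Q$ put $\theta(u,v)=u\tau^{\chi(v)}$. The condition on $\theta$ holds because $\chi$ is $\Lambda$-invariant. Let $I_P\times I_Q$ be a nonzero ideal of $A^\theta$. Then $I_P$ is a left ideal of $P$ and $[Q,I_P]\subseteq I_Q$, so $I_Q\neq0$. The lambda maps of the elements of $\ker\chi$ are the same in $A$ and in $A^\theta$. Hence (B1) gives $\chi(I_Q)\neq0$. Thus $[P,\langle\tau\rangle]\subseteq I_P$, so $I_P=P$, and $I_Q=Q$ by (B2).
\end{proof}

\section{The main construction}\label{construction}

In this section $\Lambda=H\rtimes\langle\tau\rangle$, where $H$ is a $p'$-group and $\tau^p=1$. Modules are $\F_p\Lambda$-modules. We call a module $T_0$ {\em orthogonal} if $T_0=[T_0,H]$ and $T_0$ carries an invariant non-singular symmetric bilinear form $\beta_0$. The zero module is allowed.

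As in \cite{BCJO2,CJO}, we use the asymmetric product of Catino, Colazzo and Stefanelli \cite{CCS}. Let $T$ be a trivial brace, $S$ a left brace, and $\beta\colon T\times T\to S$ a symmetric biadditive map. Let $\alpha$ be an action of $(S,\cdot)$ on $T$ with $\lambda_s\beta(t,t')=\beta(\alpha_st,\alpha_st')$. Then the operations
$$(t,s)+(t',s')=(t+t',s+s'+\beta(t,t')),\qquad (t,s)(t',s')=(t+\alpha_st',ss')$$
make $T\times S$ a left brace $T\rtimes_\circ S$, in which
\begin{equation}\label{star}
(t',0)*(t,s)=(0,-\beta(t',t)).
\end{equation}
In \cite{CJO} the whole $p$-part of $S$ has to act faithfully at the next prime, and this forces quadratic bounds. Here most of it will act unipotently at its own prime.

\begin{lemma}\label{criterion}
Let $S$ be a commutative $\F_p$-algebra with $S^3=0$, and with $S^2=0$ if $p=2$, on which $\Lambda/H$ acts. Let $T$ be a module. Let $\beta\colon T\times T\to S$ be symmetric bilinear, and let $L\colon S\to\operatorname{End}(T)$ and $0\neq\varepsilon\colon S\to\F_p$ be linear. Suppose that these maps are $\Lambda$-equivariant and that:
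\begin{itemize}
\item[(i)] $L_sL_{s'}=0$, $\beta(L_sT,L_{s'}T)=0$ and $s*\beta(t,t')=\beta(L_st,t')+\beta(t,L_st')$;
\item[(ii)] $T=[T,H]$, the radical of $\beta$ is zero, and the values of $\beta$ span $S$;
\item[(iii)] if $\varepsilon(s)=0$ and $\varepsilon\beta(L_sT,T)=0$, then $s=0$.
\end{itemize}
Then, for every orthogonal $T_0$, there is a $(\Lambda,H)$-block $(T\oplus T_0)\rtimes_\circ S$ of rank one whose multiplicative group has class at most $2$.
\end{lemma}

\begin{proof}
The annihilator of $S$ contains a $\tau$-fixed element $s_0\neq0$. Extend $\beta$ to the orthogonal sum $T\oplus T_0$ by $\beta_0s_0$, and extend $L$ by zero. This preserves (i)--(iii), so we may assume that $T_0=0$.

Put $\log s=s-\frac12s*s$, or $\log s=s$ if $p=2$. This is an isomorphism $(S,\cdot)\to(S,+)$. By (i), $\alpha_s=1+L_{\log s}$ is an action, and
$$\beta(\alpha_st,\alpha_st')=\beta(t,t')+(\log s)*\beta(t,t')=\lambda_s\beta(t,t').$$
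So $A=T\rtimes_\circ S$ is defined, and $(A,\cdot)$ has class at most $2$. Let $\chi(t,s)=\varepsilon(\log s)$. Condition (B2) follows from (ii) and (\ref{star}).

Let $I$ be as in (B1), and put $I_0=\{s\mid(0,s)\in I\}$. This is an ideal of $S$, so $\log I_0=I_0$ and $\varepsilon(I_0)=0$. By (\ref{star}), $\beta(t,T)\subseteq I_0$ whenever $(t,s)\in I$. For $s\in I_0$ and $t\in T$, the element $(0,s)*(t,0)$ of $I$ has first coordinate $L_{\log s}t$. Hence (iii) gives $s=0$. Thus $I_0=0$, and $I=0$ by (ii).
\end{proof}

\begin{lemma}\label{skew}
Let $X=[X,H]$ be a module, and let $Y$ be a module on which $H$ acts trivially. Let $\gamma\colon X\times X\to Y$ be an equivariant symmetric bilinear map whose values span $Y$. Let $y\mapsto\omega_y$ be an equivariant linear embedding of $Y$ in the space of skew-symmetric forms on $X$. If $T_0$ is orthogonal and $X\oplus T_0\neq0$, then there is a block $(X\oplus X^*\oplus T_0)\rtimes_\circ(Y\oplus\F_p)$ of rank one.
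\end{lemma}

\begin{proof}
Apply Lemma~\ref{criterion} with the zero product on $S=Y\oplus\F_p$, with $\varepsilon$ the second coordinate, and with
\begin{align*}
\beta((x,f,t),(x',f',t'))&=(\gamma(x,x'),\ f(x')+f'(x)+\beta_0(t,t')),\\
L_{(y,c)}(x,f,t)&=(0,\omega_y(x,\cdot),0).
\end{align*}
Skew-symmetry gives the last identity in (i), and injectivity of $\omega$ gives (iii).
\end{proof}

Now let $p$ and $q$ be odd. Let $e\in\{1,p\}$, let $E$ be the algebra $K^e$ with $\tau$ shifting the coordinates cyclically, and put $D=ek=\dim E$. Suppose that $\eta\colon H\to E^\times$ is a nontrivial $\tau$-equivariant homomorphism with $\eta^q=1$. Let $E(i)$ be the module $E$ on which $H$ acts through $\eta^i$. Every coordinate of $\eta$ is nontrivial, so $[E(i),H]=E(i)$ if $q\nmid i$.

If $k$ is even, let $F=E(1)$, with the involution $x\mapsto\bar x$ in each coordinate. If $k$ is odd, let $F=E(1)\times E(-1)$, with the involution that swaps the factors. In both cases $F$ is an algebra of dimension $\nu D$, and it is an orthogonal module for the form $\Tr(x\bar x')$. The algebra $F_+=\{x\mid\bar x=x\}$ has dimension $\nu D/2$, and it is a product of $e$ fields permuted cyclically by $\tau$. So its nonzero $\tau$-fixed elements are units. It is also a direct sum of copies of the permutation module $\F_p^e$. Using powers of $\tau-1$ on the summands, we get $\tau$-equivariant linear endomorphisms of $F_+$ of every rank. Fix a $\tau$-fixed unit $\iota\in F$ with $\bar\iota=-\iota$. Put $\langle x,x'\rangle=x\bar x'+\bar xx'$, an $H$-invariant pairing with values in $F_+$.

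\begin{proposition}\label{main}
Let $m=\nu D+1$ or $m>(\nu+1)D$. If $k$ is odd and $e=p$, exclude the even $m$ with $4D-p+1<m\leq4D$. Then, for every orthogonal $T_0$, there is a $(\Lambda,H)$-block of rank one and order $p^m|T_0|$ whose multiplicative group has class at most $2$. An element of $H$ acting trivially on this block lies in $\ker\eta$ and acts trivially on $T_0$.
\end{proposition}

\begin{proof}
The last assertion will be clear in each case.

{\it Case 1: $m=\nu D+1$.} Apply Lemma~\ref{skew} with $X=Y=0$ to $T_0\oplus F$.

{\it Case 2: $2\nu D<m\leq\frac52\nu D$.} Let $\phi$ be an equivariant endomorphism of $F_+$ of rank $m-2\nu D-1$. Apply Lemma~\ref{skew} with $X=F$, $Y=\phi(F_+)$, $\gamma(x,x')=\phi\langle x,x'\rangle$ and $\omega_y(x,x')=\Tr(\iota yx\bar x')$.

{\it Case 3: $\frac52\nu D<m\leq3\nu D$.} Let $\phi$ have rank $m-\frac52\nu D$. Put $T=F\oplus F$, $S=F_+\oplus\phi(F_+)$, and
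\begin{align*}
(s_1,s_2)*(s_1',s_2')&=(0,\phi(s_1s_1')),\\
\beta((x,y),(x',y'))&=(\langle x,x'\rangle,\ \phi(\langle x,y'\rangle+\langle y,x'\rangle)),\\
L_s(x,y)&=(0,c_sx),\quad\text{where }c_s=\tfrac12s_1+\iota s_2.
\end{align*}
We have $\langle c_sx,x'\rangle+\langle x,c_sx'\rangle=(c_s+\bar c_s)\langle x,x'\rangle=s_1\langle x,x'\rangle$, which gives (i) of Lemma~\ref{criterion}. Let $\varepsilon(s)=\varepsilon_0(s_2)$, where $\varepsilon_0$ is a nonzero $\tau$-invariant functional on $\phi(F_+)$. Then $\varepsilon_0\phi(x)=\Tr(wx)$ for a nonzero $\tau$-fixed $w\in F_+$. Since $w$ is a unit, $\varepsilon\beta$ is non-singular. Also $s\mapsto c_s$ is injective. So (ii) and (iii) hold.

Adding copies of $F$ to $T_0$, we obtain all $m>2\nu D$. It remains to treat odd $k$ and $3D<m\leq4D$.

{\it Case 4: $m=3D+j+1$ with $1\leq j<D$.} An orthogonal basis for the trace form of $K$ splits $E$ into $k$ orthogonal copies of $\F_p^e$. On each copy, $0$, the identity and the even powers of $\tau-\tau^{-1}$ are self-adjoint, and their ranks are $0,1,3,5,\dots,e$. Every $j\leq D$, other than an even $j>D-e$, is a sum of $k$ such numbers. The missing values are those excluded in the statement. So $E$ has a self-adjoint $\tau$-equivariant endomorphism $\phi$ of rank $j$. Put $T=E(1)\oplus E(1)\oplus E(-1)$, $S=\phi(E)\oplus\F_p$, $\varepsilon(s_1,s_2)=s_2$, and
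\begin{align*}
(\phi(u),s_2)*(\phi(u'),s_2')&=(0,\Tr(\phi(u)u')),\\
\beta((x,y,w),(x',y',w'))&=(\phi(xw'+x'w),\ \Tr(yw'+y'w)),\\
L_s(x,y,w)&=(0,s_1x,0).
\end{align*}
The product is well defined and commutative because $\phi$ is self-adjoint. Both sides of the last identity in (i) equal $(0,\Tr(s_1(xw'+x'w)))$, and (iii) is clear. The radical of $\beta$ consists of the $(x,0,0)$ with $\phi(xE)=0$. These $x$ form a proper $\tau$-invariant ideal of $E$, which must be zero. So Lemma~\ref{criterion} applies.

{\it Case 5: $m=3D+1$.} We use a cubic analogue of Heged\H{u}s's construction from quadratic forms \cite{He}. Let $T=E(1)\oplus E(-1)\oplus E(-2)\oplus T_0$. For $u=(x,y,w,t)$ and $u'=(x',y',w',t')$ put
$$u*u'=(0,-wx'-2xw',0,0),\qquad f(u)=\Tr(xy+wx^2)+\tfrac12\beta_0(t,t).$$
Then $T$ is a ring with $T^3=0$, hence a brace, and $\Lambda$ preserves $*$ and $f$. Expanding, we get
$$\delta(u,u'):=f(uu')-f(u)-f(u')=\Tr(xy'+yx'+wxx'-x^2w')+\beta_0(t,t').$$
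On the vector space $A=T\oplus\F_p$ define $(u,c)(u',c')=(uu',c+c'+\delta(u,u'))$, and let $\chi(u,c)=c-f(u)$. The map $(u,c)\mapsto(u,\chi(u,c))$ identifies $(A,\cdot)$ with the group $(T,\cdot)\times\F_p$. Since $\delta$ is linear in $u'$, $A$ is a left brace, with $(u,c)*(u',c')=(u*u',\delta(u,u'))$.

Note that $\ker\chi$ projects onto $T$. Condition (B2) holds because $[A,H]=T$ and $\delta\neq0$. Let $I$ be as in (B1), so that $I\cap\F_p=0$, and let $(u',c')\in I$. Taking $u=(0,y,0,t)$ gives $x'=0$ and $t'=0$. If $w'=0$, then taking $u=(x,0,0,0)$ gives $y'=0$. In general, this choice of $u$ produces an element of $I$ with $T$-component $(0,-2xw',0,0)$, so $w'=0$ by the previous sentence. Hence $I=0$.
\end{proof}

\begin{proofof}{Theorem~\ref{linear}}
Write $p=p_z$, $q=p_{z-1}$, $m=m_z$, and let $H$ have order $q$. By Proposition~\ref{cycle}, we need a faithful $H$-block of rank one and order $p^m$. For odd $p,q$, use Proposition~\ref{main} with $\tau=1$ and $e=1$. If $q=2$, use Lemma~\ref{skew} with $X=Y=0$ and $T_0=\F_p^{m-1}$, on which $H$ acts by $\pm1$.

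If $p=2$, symmetric forms are skew-symmetric. So any $j$ independent invariant symmetric forms on $X$ supply both $\gamma$ and $\omega$ in Lemma~\ref{skew}, with $Y=\F_2^j$. For $q=3$ take $X=V$, $j\in\{0,1\}$ and $T_0=V^i$, which gives $m=5+j+2i$. For $q>3$ write $m=2ik+j+1$ with $i\geq\nu+1$ and $0\leq j<2k$, and take $X=V^{i-1}\oplus V^*$, $T_0=0$. There are enough forms by (\ref{forms}).

Unless Case 5 is used, every block has the form $T_z\rtimes_\circ S_z$. The multiplicative group of the simple brace is then $(\prod T_z)\rtimes\prod(S_z,\cdot)$, which is metabelian.
\end{proofof}

\section{Restrictions on the order}\label{bounds}

We say that an irreducible $H$-module {\em occurs} in a group acted on by $H$ if it is an $H$-composition factor. A module is {\em multiplicity free} if no irreducible module occurs in it twice. We use Clifford's theorem and the basic properties of coprime action freely \cite{Go}.

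\begin{lemma}\label{key}
Let $N\rtimes H$ act by affine maps on an abelian $p$-group $M$. Assume that $N$ is a $p$-group in which only the identity fixes $0$, and that $H$ is a $p'$-group fixing $0$. Regard $M$ as a module via the linear parts.
\begin{itemize}
\item[(a)] No irreducible $H$-module occurs more often in $N$ than in $M$.
\item[(b)] If $M=[M,NH]$ and $C_M(H)\neq0$, then some nontrivial irreducible $H$-module and its dual both occur in $M$ (they may be isomorphic).
\item[(c)] If $M=[M,NH]$ and the $H$-module $[M,H]$ is multiplicity free, then $pM=0$. Moreover, $C_N(H)$ centralizes the subgroup $[N,H]$ and acts trivially on the module $M$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $M=M_0>M_1>\cdots$ be a composition series for $NH$. The group $N$ acts trivially on its factors. Hence $N_i=\{g\in N\mid g(0)\in M_i\}$ is a subgroup, and $g\mapsto g(0)$ induces an $H$-embedding of $N_i/N_{i+1}$ in $M_i/M_{i+1}$.

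(b) Each composition factor $W$ of $M$ is trivial or has $C_W(H)=0$. Take a quotient of $M$ of least order having a trivial factor. It has a unique minimal submodule $Z$, and $Z$ is trivial. It is larger than $Z$, because $M=[M,NH]$. So it contains a non-split extension $M'$ with submodule $Z$ and nontrivial irreducible quotient $W$. If $N$ acted trivially on $M'$, then $[M',H]$ would be a complement to $Z$. Thus the action on $M'$ gives a nonzero $H$-homomorphism $N\to\operatorname{Hom}(W,Z)=W^*$. Now apply (a).

(c) Let $U=[M,H]$. Since $pU/p^2U$ is a quotient of $U/pU$, we have $pU=0$. By Schur's lemma $\operatorname{Aut}_H(U)$ is a $p'$-group, so each $c\in C_N(H)$ acts trivially on $U$.

Let $(Z_i)$ be the upper central series of $N$, and let $C_i=\{g\in N\mid[g,c]\in Z_i\}$. For $i\geq1$, the map $g\mapsto[g,c]$ induces an $H$-embedding of $C_i/C_{i-1}$ in $Z_i/Z_{i-1}$. Since $Z_i\subseteq C_{i-1}$, a module occurring in $C_i/C_{i-1}$ occurs twice in $N$, and so it is trivial by (a). Hence $N=C_N(H)C_0$, and $[N,H]\subseteq C_0=C_N(c)$.

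So $c$ centralizes $R=[N,H]H$. This normal subgroup has $p$-power index in $NH$, so $M=[M,R]$. It is generated by the $R$-conjugates of $H$, so $U$ generates $M$ as an $R$-module. Therefore $pM=0$, and $c$ acts trivially on $M$.
\end{proof}

For the rest of this section, $B=P\oplus Q$ is a simple left brace with $|P|=p^a$ and $|Q|=q^b$. Put
$$G=(B,\cdot),\qquad N=O_q(G),\qquad\Gamma=G/N,\qquad\bar Q=Q/N.$$
The affine action (\ref{affine}) of $\Gamma$ on $P$ is faithful. So the elements of $\Gamma$ that act trivially on all composition factors of the module $P$ form the group $O_p(\Gamma)$.

Let $S$ be the subbrace of the elements of $P$ fixed by $\lambda_Q$, and write $|S|=p^r$. The group induced by $G$ on a nontrivial composition factor of $P$ has a nontrivial normal $q$-subgroup. So $Q$ has no nonzero fixed points on that factor. Thus $r$ is the number of trivial factors, and
$$a=xk+r,\qquad\text{and likewise}\qquad b=yh+s,$$
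where $xk$ and $yh$ are the total dimensions of the nontrivial factors. By (\ref{simple}), $x,y\geq1$. From (\ref{affine}) we get $N_G(Q)=SQ$. Normalizers of Sylow subgroups pass to quotients, so
\begin{equation}\label{central}
\text{if $r=0$, then no quotient of $G$ has a central subgroup of order $p$.}
\end{equation}
The same holds for $s$ and $q$.

\begin{lemma}\label{range}
We have $a\in\cN(k)$.
\end{lemma}

\begin{proof}
We know that $a\geq k$. Suppose that $k$ is odd and $k<a<2k$. Then $q$ is odd, $r>0$, and $P$ has just one nontrivial factor $W$, of dimension $k$. The group $\Gamma/O_p(\Gamma)$ acts faithfully on $W$. Write $O_{p,q}(\Gamma)=O_p(\Gamma)\rtimes H$ with $H\leq\bar Q$. Then $C_W(H)=0$, so $P/[P,O_{p,q}(\Gamma)]$ has only trivial factors and is zero by (\ref{simple}). By Lemma~\ref{key}(b), the irreducible $H$-module $W$ is self-dual. This is impossible for odd $k$.
\end{proof}

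From now on we assume the hypotheses of Theorem~\ref{exact}. Thus $p,q$ are odd, $k,h\geq2$ and $a\leq(\nu+1)k$. If $k$ is odd, then $q\geq2k+1\geq7$.

\begin{lemma}\label{normal}
The group $G$ induces a cyclic $q$-group on each composition factor of $P$. Hence $\Gamma=P\rtimes\bar Q$ and $s\geq1$.
\end{lemma}

\begin{proof}
Let $X$ be the group induced on a nontrivial factor $W$. Its Fitting subgroup $Y$ is a $q$-group containing $C_X(Y)$. A faithful module of a non-abelian $q$-group has dimension at least $qk$, and $qk>a$. So $Y$ is abelian. The number of homogeneous components of $W$ over $Y$ is odd and at most $\nu+1$. If it is $3$, then $k$ is odd, $r=0$, and $X$ has a quotient of order $3$. Then $p=3$, which contradicts (\ref{central}). So $W$ is homogeneous and $Y$ is cyclic. Since $p\nmid q-1$, we get $X=Y$. It follows that $\Gamma/O_p(\Gamma)$ is a nontrivial $q$-group, and $s\geq1$ by (\ref{central}).
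\end{proof}

The action of $\bar Q$ on $P$ by conjugation now coincides with the lambda action, and it is faithful. By (\ref{simple}), all parts of Lemma~\ref{key} apply to $P\rtimes\bar Q$ acting on $P$. They also apply to $N\rtimes P$ acting on $Q$, because $G/NP$ is a $q$-group.

\begin{lemma}\label{rigid}
If $\bar Q$ is cyclic and no nontrivial irreducible $P$-module occurs twice in $(Q,+)$, then $s=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{key}(c), $(Q,+)$ is elementary abelian and $C_N(P)$ acts trivially on it. This group also acts trivially on $(P,+)$, so it is trivial by (\ref{simple}). The subbrace $N_Q(P)$ has order $q^s$ and meets $N$ in $C_N(P)$. Hence its multiplicative group embeds in $\bar Q$ and is cyclic. So this subbrace is a commutative nilpotent $\F_q$-algebra of dimension $s$. If $s\geq2$, then $q^{s-1}>s$, and $(1+t)^{q^{s-1}}=1+t^{q^{s-1}}=1$ for every $t$ in this algebra. This contradicts cyclicity.
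\end{proof}

\begin{lemma}\label{weights}
Let $Z\leq P$ be an elementary abelian subgroup of rank $j$ that is central in $\Gamma$ and acts faithfully on $(Q,+)$. Then at least $\mu j$ non-isomorphic nontrivial irreducible $Z$-modules occur in $(Q,+)$.
\end{lemma}

\begin{proof}
The kernel of an irreducible $Z$-module has index at most $p$, which settles the case $\mu=1$. Let $h$ be odd. Let $\cO$ be the local ring obtained by adjoining the $p$th roots of unity to the $q$-adic integers and reducing modulo $q^b$. Decompose $\cO\otimes(Q,+)$ into weight spaces $M_\omega$, where $\omega$ runs over the character group of $Z$, written additively. Let $\Omega=\{\omega\neq0\mid M_\omega\neq0\}$. This set spans an $\F_p$-space of dimension $j$. We must count its orbits under multiplication by $q$.

For $\omega\in\Omega$ and $\omega'\in\Omega\cup\{0\}$, draw an arrow $\omega\to\omega'$ if $\omega'-\omega\in\Omega$.

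{\it Claim: there is a path from each $\omega\in\Omega$ to $0$.} Let $\Omega'$ be the set of exceptions. It is a union of orbits, so $\bigoplus_{\omega\in\Omega'}M_\omega=\cO\otimes I$ for a $P$-submodule $I$ of $(Q,+)$. The group $Z$ normalizes $Q$, and by (\ref{affine}) conjugation by $Z$ on $Q$ agrees with the lambda action. Let $J$ be a $Z$-invariant subbrace of $Q$. The augmentation ideal $\mathfrak a$ of $\cO[J]$ is nilpotent, and $\mathfrak a/\mathfrak a^2\cong\cO\otimes J/J'$. So, by Lemma~\ref{key}(a), the algebra $\mathfrak a$ is generated by $Z$-eigenvectors whose weights occur in $(J,+)$. An eigenvector of weight $\delta$ maps $M_\omega$ into $M_{\omega+\delta}$.

By the definition of $\Omega'$, if $\omega\in\Omega'$, $\delta\in\Omega\cup\{0\}$ and $M_{\omega+\delta}\neq0$, then $\omega+\delta\in\Omega'$. Taking $J=Q$, we see that $I$ is a left ideal of $B$. Taking $J=I$, we get $I*Q\subseteq I$. As $Z$ has no nonzero fixed points in $I$, the group $I$ is generated by its commutators with $Z$. Hence $I\subseteq N$ and $I*P=0$. So $I$ is a proper ideal of $B$. Thus $I=0$, proving the claim.

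Start with $\Sigma=\{0\}$. As long as $\Omega\not\subseteq\Sigma$, the claim gives an arrow $\omega\to\omega'$ with $\omega\notin\Sigma$ and $\omega'\in\Sigma$. Add to $\Sigma$ the orbits of $\omega$ and of $\delta=\omega'-\omega$. Modulo the old span of $\Sigma$ we have $\delta\equiv-\omega$, so the dimension of the span grows by at most one. If it grows, then both orbits are new. They are also distinct, since $-1$ is not a power of $q$ modulo $p$. Hence $\Omega$ has at least $2j$ orbits.
\end{proof}

\begin{proposition}\label{necessary}
One of the conditions (a), (b) of Theorem~\ref{exact} holds.
\end{proposition}

\begin{proof}
We use one observation twice. Suppose that a subbrace $Z\supseteq P*P$ is central in $(P,\cdot)$. Then $u*v=v*u$ for $u\in Z$, $v\in P$. If these products vanish, then the identity $(uv)*w=u*(v*w)+u*w+v*w$ shows that $*$ induces a biadditive map $P/Z\times P/Z\to Z$.

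{\it Case 1: $r>0$.} Here $x\leq\nu$. By Lemma~\ref{key}(b), $x=\nu$, and the nontrivial factors of $P$ are a module $W$ of dimension $k$ and, for odd $k$, its dual $W^*\not\cong W$. So $\bar Q$ acts faithfully on $W$ and is cyclic. By Lemma~\ref{key}(c), $S*P=0$, and $S$ is elementary abelian and central in $\Gamma$. By (\ref{simple}), $S$ acts faithfully on $(Q,+)$. Irreducible $P$-modules are homogeneous over $S$. Hence, by Lemma~\ref{weights}, at least $\mu r$ distinct nontrivial irreducible $P$-modules occur in $(Q,+)$. Each has dimension at least $h$.

Suppose that $k$ is even. By (\ref{simple}), $W$ is a quotient of $P$, so $W=P/S$ and $P*P\subseteq S$. Again by (\ref{simple}), $P*P=S$. So $*$ induces an invariant bilinear map $W\times W\to S$ whose values span $S$. The derived subgroup $P'$ is spanned by the elements $u*v-v*u$. Thus $*$ is symmetric modulo $P'$, and (\ref{forms}) shows that $P'$ has rank $j\geq r-k/2$. If a character $\psi$ of $S$ is nontrivial on $P'$, then $\psi(u*v-v*u)$ is a non-singular form on the irreducible module $W$. So $P/\ker\psi$ is extraspecial of order $p^{k+1}$. Therefore each irreducible $\F_qP$-module that is nontrivial on $P'$ has dimension at least $hp^{k/2}$. By Lemma~\ref{weights}, at least $\mu j$ distinct such modules occur in $(Q,+)$.

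For either parity of $k$, the distinct nontrivial irreducible $P$-modules occurring in $(Q,+)$ thus have total dimension at least $\mu ch$, with $c$ given by the formula in (b). In particular $y\geq\mu c$. If $a=2k$, then $k$ is even and $r=k$. So $c\geq p^{k/2}+1\geq2q$, and (a) holds. Otherwise, suppose that $b\leq(\mu c+1)h$. Since $s\geq1$, we get $y=\mu c$, and no nontrivial module is repeated. By Lemma~\ref{rigid}, $b=\mu ch+1$. So (b) holds.

{\it Case 2: $r=0$.} Let $W$ be a nontrivial $G$-composition factor of $Q$, and let $X$ be the group induced on it. The image of $P$ in $X$ is nontrivial and normal. If $W$ were homogeneous over $P$, this image would have cyclic centre. Then $X$ would have a normal subgroup of order $p$, which is central because $q\nmid p-1$. This contradicts (\ref{central}). So the number of homogeneous components of $W$ is divisible by $q$, and $qh$ divides $\dim W$.

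If $h$ is odd, then by Lemma~\ref{key}(b) two non-isomorphic dual irreducible $P$-modules occur in $(Q,+)$. As $|G|$ is odd, they are not $G$-conjugate. So they lie in two $G$-factors with no common $P$-constituent. For either parity of $h$, therefore, $q\mid y$ and $y\geq\mu q$. If $a=3k$, then $k$ is odd and $b>\mu qh\geq(\mu k+1)h$, so (b) holds.

Let $a\in\{k,2k\}$ and $b\leq(\mu+1)qh$. Then $y=\mu q$. The nontrivial $P$-constituents of $Q$ are pairwise non-isomorphic and form $\mu$ orbits of length $q$ under $\bar Q$. These orbits are dual to each other if $\mu=2$. By Lemma~\ref{rigid}, condition (a) will follow once we know that $\bar Q$ is cyclic.

If $P*P=0$, then $P$ is abelian and acts faithfully on $(Q,+)$. A subgroup of index $q$ in $\bar Q$ fixes the isomorphism classes of all the constituents. It centralizes the cyclic group induced by $P$ on each of them, as $q\nmid p-1$. So it centralizes $P$ and is trivial. Thus $|\bar Q|=q$.

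If $Z=P*P\neq0$, then $a=2k$, and the modules $Z$ and $P/Z$ are irreducible. So $P*Z=0$, and $Z$ is a minimal normal subgroup of $\Gamma$. Hence $Z$ is central in $P$. By the initial observation, $Z$ is a quotient of $P/Z\otimes P/Z$. So $\bar Q$ acts faithfully on $P/Z$, and it is cyclic by Lemma~\ref{normal}.
\end{proof}

\section{Simple left braces with one small Sylow subgroup}\label{small}

We now apply Proposition~\ref{pair}. The block $Q$ comes from Section~\ref{construction}, with $p$ and $q$ interchanged and $H=(P,\cdot)$.

\medskip
\begin{proofof}{Theorem~\ref{exact}}
By Proposition~\ref{necessary}, only existence remains.

(a) Let $a=ik$ with $i\in\{1,2\}$. Let $P$ be the ring $tK[t]/(t^{i+1})$, with $\tau(t)=\zeta t$. Then $[P,\langle\tau\rangle]=P$, and every nonzero left ideal meets $Kt^i$ nontrivially. Define $\rho(xt)=x$ if $i=1$, and $\rho(xt+yt^2)=y-x^2/2$ if $i=2$. This is a homomorphism $(P,\cdot)\to(K,+)$. Choose a nontrivial homomorphism $\psi\colon(K,+)\to\F_{q^h}^\times$, and put
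$$\eta(u)=\bigl(\psi\rho(\tau^ju)\bigr)_{j\in\Z/(q)}.$$
This homomorphism is $\tau$-equivariant. It is nontrivial, hence injective, on the irreducible $\langle\tau\rangle$-module $Kt^i$. Proposition~\ref{main}, with $e=q$, $D=qh$ and $T_0=0$, gives the required block of order $q^b$.

(b) Let $F$ be the algebra with involution of Section~\ref{construction} in characteristic $p$, for $e=1$. Thus $F=K$ or $F=K\times K$. Let $\tau$ now act on $F$ as multiplication by $\zeta$, respectively by $(\zeta,\zeta^{-1})$. Put $j=\max\{0,r-\nu k/2\}<r$. Choose a linear surjection $\phi\colon F\to S=\F_p^r$ with $\dim\phi(\iota F_+)=j$. Let $P$ be the ring $F\oplus S$ with
$$(x,s)*(x',s')=(0,\phi(x\bar x')),$$
and let $\tau$ act trivially on $S$. Then $[P,\langle\tau\rangle]=F$ generates $P$ as a left ideal. The kernel of $\phi$ contains no nonzero ideal of $F$; for odd $k$ this is because it contains $\iota F_+$. So every nonzero left ideal of $P$ meets $S$ nontrivially. It suffices to find a block on which $S$ acts faithfully.

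The group $(P,\cdot)$ has exponent $p$, and $P'=\phi(\iota F_+)$. Choose a basis $\psi_1,\dots,\psi_r$ of $\operatorname{Hom}(S,\F_{q^h}^\times)$ whose first $r-j$ members are trivial on $P'$. By coprime action, these members extend to $\tau$-invariant linear characters of $P$. So they give one-dimensional $\F_{q^h}\Lambda$-modules $W_i$.

For $i>r-j$, the group $P/\ker\psi_i$ is extraspecial. It has a unique irreducible module $W_i$ over $\F_{q^h}$ with central character $\psi_i$. This module is absolutely irreducible, of dimension $p^{k/2}$. By uniqueness, $\tau$ is induced by an operator on $W_i$ whose $q$th power is a scalar. Every scalar is a $q$th power, so after rescaling $W_i$ becomes a $\Lambda$-module.

If $h$ is odd, let $U_i$ be the orthogonal module $W_i\oplus W_i^*$. If $h$ is even, then $\bar\psi_i=\psi_i^{-1}$. So the $P$-invariant sesquilinear forms on $W_i$ form a line, spanned by a non-singular Hermitian form. As $\tau$ has order $q$, it fixes this form. Taking the trace makes $U_i=W_i$ an orthogonal module. In both cases $\sum_i\dim_{\F_q}U_i=\mu ch$ and $\dim_{\F_q}U_1=\mu h$.

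Apply Proposition~\ref{main} with $e=1$, with $\eta$ the character of $W_1$, and with $T_0=U_2\oplus\dots\oplus U_r$. The group $S$ acts faithfully on the resulting blocks. Their orders are $q^b$ with $b=\mu(c-1)h+m$, where $m=\mu h+1$ or $m>(\mu+1)h$. These are the values in (b).
\end{proofof}

\begin{example}{\rm
For $p=3$ and $q=5$ we have $k=4$ and $h=2$. A simple left brace of order $3^a5^b$, with $a,b\geq1$, exists exactly in the following cases.
$$\begin{array}{c|c||c|c}
a&b&a&b\\ \hline
4,\ 8&11\text{ or }\geq21&\geq9&\geq5\\
5&3\text{ or }\geq5&\geq9&3\\
6&5\text{ or }\geq7&13\text{ or }\geq25&2,\ 4\\
7&23\text{ or }\geq25&&
\end{array}$$
The bounds of \cite[Theorem~4.6]{CJO} are $a\geq20$ and $b\geq12$.}
\end{example}

\begin{proofof}{Theorem~\ref{cofinite}}
The inclusion follows from Lemma~\ref{range}. By Theorem~\ref{linear} and symmetry, it is enough to show that each $a\in\cN(k)$ occurs with all sufficiently large $b$.

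Write $a=ik+r$ with $0\leq r<k$, and let $T=V^{i-1}\oplus V^*$, where $\tau$ acts on $V$ as $\zeta$. If $r>0$, then $k$ is even or $i\geq2$. So $T$ has $r$ independent invariant bilinear forms. Use them as the coordinates of a product $T\times T\to\F_p^r$. This makes $P=T\oplus\F_p^r$ a ring with $P^3=0$, generated as a left ideal by $[P,\langle\tau\rangle]=T$.

Let $W$ be the augmentation ideal of the group algebra of $(P,\cdot)$ over $\F_q$, and let $w=\dim W$. It is a module for $P\rtimes\langle\tau\rangle$, it is faithful for $P$, and $W=[W,P]$. The module $W\oplus W^*$ has invariant non-singular forms, one symmetric and one skew-symmetric. Apply Lemma~\ref{skew} with $X=(W\oplus W^*)^j$, $Y=\F_q^j$ and $T_0=(W\oplus W^*)^{j'}$, using these forms on the summands. We obtain faithful blocks of order $q^b$ with $b=j(4w+1)+2wj'+1$. All large $b$ have this form.
\end{proofof}

\section{Abelian multiplicative Sylow subgroups}\label{abelian}

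\begin{lemma}\label{padding}
Let $H$ be a nontrivial elementary abelian $q$-group. For all large $m$ there is a faithful $H$-block of rank one and order $p^m$ with abelian multiplicative group.
\end{lemma}

\begin{proof}
Let $R$ be a commutative nilpotent ring of $p$-power order with an action of $H$. Call it {\em good} if its annihilator is a group $\langle z\rangle$ of order $p$, some invariant homomorphism $\chi\colon(R,\cdot)\to\F_p$ has $\chi(z)=1$, and $[R,H]$ generates $R$ as an ideal. A good ring is a block, since every nonzero ideal contains $z$ and $R=\ker\chi+\langle z\rangle$. Put $d(R)=\log_p|R|-1$.

If $R$ and $R'$ are good, then so is $(R\times R')/\langle(z,-z')\rangle$, with the homomorphism $\chi+\chi'$. This is the connected sum of Gorenstein rings \cite{AAM}, and $d$ is additive under it. So it suffices to find one faithful good ring, and good rings with coprime values of $d$.

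Let $T=[T,H]\neq0$ be an $\F_pH$-module with an invariant quadratic form $f$ whose polarization is non-singular. With this polarization as the product, $T\oplus\F_p$ is good, for $\chi(t,c)=c-f(t)$. Modules $T=W\oplus W^*$ give a faithful good ring, and also one with $d=2k$. If $q=2$, we can take $T=\F_p$, so that $d=1$.

For odd $q$ we construct a good ring with $d=3q-2$, which is prime to $2k$. Let $\cO=\F_p[t]/(t^5)$ if $p$ is odd, and $\cO=\Z[t]/(t^2-2,t^5)$ if $p=2$. Let $H$ permute the coordinates of the ring $\cO^q$ through a $q$-cycle. Let $\Sigma\subset\Z^q$ consist of the vectors with coordinate sum zero, and put
$$R=(t\Sigma+t^2\cO^q)/(\Z t^3+t^4\Sigma).$$
Filter $R$ by the powers of $t$. If $\bar\Sigma$ is the image of $\Sigma$ in $\F_p^q$, the graded pieces in degrees $1,2,3,4$ are
$$\bar\Sigma,\qquad\F_p^q,\qquad\F_p^q/\F_p1,\qquad\F_p^q/\bar\Sigma.$$
So $d(R)=3q-2$. Multiplication pairs the degrees $i$ and $4-i$ perfectly, so the annihilator of $R$ is $\langle t^4\rangle$. Since $\bar\Sigma$ and its products span $\F_p^q$, the subgroup $[R,H]$ generates $R$ as an ideal. The fixed subring has order $p^2$ and is spanned by $t^2$ and $t^4$. Its multiplicative group has exponent $p$; for $p=2$ it is $(\Z/(8))^\times$. By coprime action, $(R,\cdot)$ has an $H$-invariant projection onto this group. Hence $\chi$ exists.
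\end{proof}

\begin{proofof}{Theorem~\ref{Agroup}}
Write $p=p_1$ and $m=m_1$.

{\it Existence.} Number the primes so that $m\in\cE(p,q)$ with $q=p_n$. We need an $\F_p\langle\zeta\rangle$-module $T$ without nonzero fixed points, carrying $r=m-\dim T$ independent invariant symmetric forms with zero common radical, where $1\leq r\leq2k$. For $q=2$ take $T=\F_p^{m-1}$. For odd $q$, by (\ref{forms}), the following choices cover $\cE(p,q)$:
\begin{itemize}
\item for even $k$: $T=V$ with $r\leq k/2$, and $T=V^i$ with $i\geq2$, $r\leq k$;
\item for odd $k$: $T=V\oplus V^*$ with $r\leq k$, then $T=V^2\oplus V^*$ with $2\leq r\leq k$, and $T=(V\oplus V^*)^i$ with $i\geq2$, $r\leq2k$.
\end{itemize}
For $V^2\oplus V^*$ we include the pairings of $V^*$ with each of the two copies of $V$. In the other cases we include a non-singular form. The forms define a map $\beta\colon T\times T\to S=\F_p^r$. Let $A_1=T\rtimes_\circ S$, with $S$ a trivial brace acting trivially, and let $\chi_1$ be the projection onto $S$. By (\ref{star}), $A_1$ is a faithful $\langle\zeta\rangle$-block.

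Choose $A_2,\dots,A_n$ by Lemma~\ref{padding} and apply Proposition~\ref{cycle}. Since $r$ is bounded, so is the required $l$. The Sylow subgroups are abelian. The map $\theta$ is a homomorphism of $(A^\theta,\circ)$ with abelian kernel and image, so this group is metabelian. It is not abelian, because the brace is simple of composite order.

{\it Necessity.} Let $G=(B,\cdot)$, and let $R$ be the Sylow $p$-subbrace, which is a commutative nilpotent ring. Since $G'$ is abelian, $G/O_{p'}(G)=R\rtimes H$, where $H$ is the image of the stabilizer of $0$ in (\ref{affine}). The group $H$ is abelian and acts by ring automorphisms. Write $(R,+)=U\oplus S$ with $U=[R,H]$ and $S=C_R(H)$, and let $\pi$ be the projection onto $S$. The subgroup $U+\pi(U*U)$ is an $H$-invariant ideal of $R$, and $G$ induces a $p$-group on the quotient. So $S=\pi(U*U)$, by (\ref{simple}).

Let $J\subseteq U$ be an $H$-invariant ideal of $R$. By coprime action, the group $J$ is generated by its commutators with $H$. Hence $J\subseteq O_p(G')\subseteq O_p(G)$, so $J$ acts trivially on the other additive Sylow subgroups. Thus $J$ is an ideal of $B$, and $J=0$. Applying this to $J=\{u\in U\mid\pi(u*R)=0\}$, we see that the invariant symmetric pairing $\pi(u*u')$ on $U$ has zero radical. In particular $S\neq0$, and the set of irreducible modules occurring in $U$ is closed under duality.

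If $|H|$ is even, then $m\in\cE(p,2)$ and we are done. Otherwise, choose a prime $q$ dividing $|H|$ with $\nu k$ minimal. Choose a module $W$ occurring in $U$ on which a $q$-element of $H$ acts nontrivially. For every irreducible $W'$ occurring in $U$, the members of the set $\{W',W'^*\}$ have total dimension at least $\nu k$. Thus $m>\nu k$. We may assume that $m\leq2\nu k$, since all larger integers lie in $\cE(p,q)$. Then only $W$ and $W^*$ occur in $U$, and $\dim W=k$.

If $k$ is even, then $U=W$, and $m\leq3k/2$ by (\ref{forms}). Suppose that $k$ is odd and $m=3k+1$. If $U$ has two factors, then $U=W\oplus W^*$ and $\dim S=k+1$, contrary to (\ref{forms}). If $U$ has three factors, then $|S|=p$ and the pairing makes $U$ self-dual. This is impossible because $W\not\cong W^*$. Hence $m\in\cE(p,q)$.
\end{proofof}

\begin{remark}\label{needed}{\rm
For $p=5$ and $q=7$ we have $k=6$ and $h=4$. So Theorem~\ref{linear} gives a simple left brace of order $5^{17}7^9$. No simple left brace of this order has a metabelian $A$-group as multiplicative group.

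Indeed, in the notation of the last proof, $U$ would have two factors of dimension $6$. So $S=\pi(U*U)$ has order $5^5$ and additive exponent at most $25$. Suppose that $S*U\neq0$. Then $U_0=U\cap R^2$ is a proper nonzero submodule of $U$. It is therefore irreducible, and $R*U_0\subseteq S$ by nilpotency. After extending scalars, $U$ contains eigenvectors $u,u',v$ of weights $\omega,-\omega,\omega'$ with $u*u'*v\neq0$. As $q$ is odd, we may assume that $\omega+\omega'\neq0$. Then $u*v$ lies in $U_0$, so $u*u'*v$ has weight $0$, although $\omega'\neq0$.

Hence $S*U=0$, and so $S*R=0$. By (\ref{simple}), the group $S$, which has rank at least $3$, acts faithfully on the additive Sylow $7$-subgroup. This requires order at least $7^{3h}=7^{12}$, a contradiction.

So the bounds for the single exponents in Theorem~\ref{Agroup} cannot always be attained simultaneously. We do not know the best simultaneous bounds in this class.}
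\end{remark}

\end{document}
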